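\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eop}{\hfill\vrule height10pt width5pt depth1pt \medskip}
\newenvironment{proof}{\noindent{\bf Proof.}}{\eop}
\newcommand{\ex}{\mathrm{ex}}

\title{A short proof of the edge bound for graphs\\ without short even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note gives a short elementary proof that a graph on $n$ vertices
in which every even cycle is longer than $2k$ has fewer than
$\frac{1}{2}n^{1+1/k} + 2n$ edges. Lam and Verstra\"{e}te proved this
with $2^{k^2}n$ in place of $2n$, and conjectured that the coefficient
of $n$ can be made independent of $k$.
\end{abstract}

\section{Introduction}

The subject of this note is the number of edges in a graph with no
short even cycle. Given a set ${\cal C}$ of cycles, write
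$\ex(n,{\cal C})$ for the largest size of a graph on $n$ vertices
having no subgraph in ${\cal C}$. Bondy and Simonovits~\cite{BS}
showed that $\ex(n,\{C_{2k}\}) = O(kn^{1+1/k})$. When all cycles of
length at most $2k$ are forbidden, the Moore bound for irregular
graphs, due to Alon, Hoory and Linial~\cite{AHL}, allows at most
$\frac{1}{2}(n^{1+1/k} + n)$ edges; see~\cite{BR} and~\cite{HKM} for
approaches to that problem by entropy and by reweighted matrices.
Lam and Verstra\"{e}te~\cite{LV} proved that the same leading term is
obtained when short odd cycles are permitted:
\[ \ex(n,\{C_4,C_6,\dots,C_{2k}\}) \; \leq \;
   \tfrac{1}{2}n^{1+\frac{1}{k}} + 2^{k^2}n. \]
They also noted that the polarity graphs studied by Lazebnik,
Ustimenko and Woldar~\cite{LUW} attain this bound up to $O(n)$ for
$k \in \{2,3,5\}$. We prove their theorem in the following stronger
form.

\begin{theorem}\label{thm:main}
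For all integers $k \geq 2$ and $n \geq 1$,
\[ \ex(n,\{C_4,C_6,\dots,C_{2k}\}) \; < \;
   \tfrac{1}{2}n^{1+\frac{1}{k}} + 2n. \]
Moreover, for $k \in \{2,3,5\}$, a polarity graph of a generalized
$(k+1)$-gon with $n$ points contains none of $C_4,C_6,\dots,C_{2k}$,
and its number of edges is within $n/2$ of $\frac{1}{2}n^{1+1/k}$.
\end{theorem}

This confirms the conjecture, made in the concluding remarks
of~\cite{LV}, that the linear term can be taken to be $cn$ for an
absolute constant $c$.

The only earlier proof of the Lam--Verstra\"{e}te bound that we know
is the one in~\cite{LV}. It describes the union of the short paths
between two vertices, and counts those paths by Sperner's theorem. It
then bounds the minimum and maximum degrees of a minimal
counterexample, estimates the number of non-returning walks that are
not paths, and compares the result with the walk inequality
of~\cite{AHL}. The proof below needs none of these steps. It assigns a
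weight to each vertex using breadth-first search trees, and finishes
with the inequality $x + 1/x \geq 2$. No outside result is used for
the upper bound.

Two ideas come from earlier work. Lemma~\ref{lem:tree} is the
observation with which Lam and Verstra\"{e}te bound the maximum degree
and treat regular graphs; we prove it in full. The weights adapt a
device from nonlinear Perron--Frobenius theory, in which a minimum of
rescaled iterates of a monotone homogeneous map $f$ gives a positive
vector $w$ with $f(w) \leq \lambda w$. Gaubert and
Gunawardena~\cite[Lemma 2]{GG} use it to prove a Collatz--Wielandt
formula. Passing from such a vector to a bound on the average degree
is standard. The contribution of this note is to apply the device to
the sizes of subtrees of search trees.

\section{Local Structure}

Fix $k \geq 2$ and an $n$-vertex graph $G$ containing none of
$C_4,C_6,\dots,C_{2k}$, and let $d(u,v)$ denote distance in $G$. For
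each vertex $r$, fix a breadth-first search tree $T_r$ rooted at $r$
and cut off at depth $k$. That is, $T_r$ consists of the vertices $v$
with $d(r,v) \leq k$, and each such $v \neq r$ is joined to one
neighbour at distance $d(r,v) - 1$ from $r$, called its {\it parent}.
A vertex is a {\it child} of its parent, and the {\it depth} of $v$ in
$T_r$ is $d(r,v)$.

\begin{lemma}\label{lem:tree}
If $d(r,v) < k$, then all but at most two of the neighbours of $v$ in
$G$ are children of $v$ in $T_r$.
\end{lemma}

\begin{proof}
Put $i = d(r,v)$, so that $2i + 2 \leq 2k$. Every neighbour of $v$
lies in $T_r$ and has depth $i-1$, $i$ or $i+1$.

If a neighbour $u$ has depth $i \pm 1$, then the $uv$-path in $T_r$
has odd length at most $2i+1$. Unless this path is the edge $uv$
itself, it forms with $uv$ an even cycle of length at most $2k$. Hence
$u$ is the parent or a child of $v$.

If two neighbours $u,u'$ have depth $i$, then the $uu'$-path in $T_r$
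has even length at most $2i$. Its interior vertices have depth less
than $i$, so it avoids $v$, and it forms with $uvu'$ an even cycle of
length at most $2k$. Hence at most one neighbour has depth $i$. This
neighbour and the parent of $v$ are the only possible exceptions.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $G$ and the trees $T_r$ be as above, and put $\lambda = n^{1/k}$.
For $v \in T_r$, let $t_r(v)$ be the number of descendants of $v$ in
$T_r$, counting $v$ itself. Give each vertex $v$ the positive weight
\[ w(v) \; = \; \min\left\{ \lambda^{d(r,v)}\, t_r(v) \; : \;
   r \in V(G), \; d(r,v) \leq k \right\}. \]
A root $r$ with $d(r,v) = k$ gives the value $\lambda^k = n$, while
the root $r = v$ gives $t_v(v) \leq n$. So the minimum is attained by
some $r$ with $i = d(r,v) < k$. Choose one such $r$ for each $v$, and
let $S(v)$ be the set of children of $v$ in $T_r$.

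Each $u \in S(v)$ has $d(r,u) = i + 1 \leq k$, so
$w(u) \leq \lambda^{i+1}t_r(u)$ by the definition of $w(u)$. Therefore
\begin{equation}\label{eq:weights}
\sum_{u \in S(v)} w(u) \; \leq \; \lambda^{i+1} \sum_{u \in S(v)} t_r(u)
\; = \; \lambda^{i+1}\bigl(t_r(v) - 1\bigr) \; < \; \lambda\, w(v).
\end{equation}

For every vertex $v$, delete the edges joining $v$ to neighbours
outside $S(v)$. By Lemma~\ref{lem:tree}, at most $2n$ edges are
deleted in all. Let $F$ be the set of remaining edges. Each $uv \in F$
satisfies both $u \in S(v)$ and $v \in S(u)$, so $x + 1/x \geq 2$ and
(\ref{eq:weights}) give
\[ 2|F| \; \leq \; \sum_{uv \in F}
   \left( \frac{w(u)}{w(v)} + \frac{w(v)}{w(u)} \right)
   \; \leq \; \sum_{v \in V(G)} \; \sum_{u \in S(v)} \frac{w(u)}{w(v)}
   \; < \; \lambda n. \]
Thus $|E(G)| \leq |F| + 2n < \frac{1}{2}n^{1+1/k} + 2n$, which is the
upper bound.

\bigskip

The assertion about polarity graphs is known~\cite{LUW}, and we
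include the usual verification. The incidence graph $\Gamma$ of a
generalized $(k+1)$-gon of order $q$ is a $(q+1)$-regular bipartite
graph of girth $2k+2$, whose parts $P$ and $L$ each have
$n = 1 + q + \dots + q^k$ vertices. A {\it polarity} is an
automorphism $\pi$ of $\Gamma$ of order two that exchanges $P$ and
$L$. Such a pair $(\Gamma,\pi)$ exists when $k = 2$ and $q$ is a prime
power, when $k = 3$ and $q$ is an odd power of $2$, and when $k = 5$
and $q$ is an odd power of $3$ (see~\cite{LUW}). The {\it polarity
graph} has vertex set $P$, with distinct $x$ and $y$ adjacent when
$x\pi(y)$ is an edge of $\Gamma$.

Every degree in the polarity graph is $q$ or $q+1$, and
$q \leq n^{1/k} \leq q+1$. So its number of edges is within $n/2$ of
$\frac{1}{2}n^{1+1/k}$. A cycle $x_1x_2 \dots x_{2\ell}$ in the
polarity graph gives the cycle
$x_1\pi(x_2)x_3\pi(x_4) \dots x_{2\ell-1}\pi(x_{2\ell})$ in $\Gamma$,
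and hence $\ell > k$. \eop

\section{Concluding Remarks}

The forbidden cycles enter the proof of the upper bound only through
Lemma~\ref{lem:tree}. If the odd cycles of length less than $2k$ are
excluded as well, then the parent is the only exception in that lemma,
and the same argument gives $\frac{1}{2}n^{1+1/k} + n$. This exceeds
the bound of~\cite{AHL} by $n/2$.

Let $c$ be the least constant such that
$\ex(n,\{C_4,\dots,C_{2k}\}) \leq \frac{1}{2}n^{1+1/k} + cn$ for all
$n$ and $k$. For odd $n$, the graph formed by $(n-1)/2$ triangles with
one common vertex has $\frac{3}{2}(n-1)$ edges and no even cycle.
Letting first $k$ and then $n$ tend to infinity shows that $c \geq 1$.
Together with Theorem~\ref{thm:main}, this gives $1 \leq c \leq 2$. We
do not know the exact value of $c$.

\end{document}
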